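# A sharp counting condition for subshifts, and the bounded-occurrence threshold for SAT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenfeld bounded the growth of a subshift over an amenable group in terms of the sizes of its forbidden patterns. We weaken his hypothesis, remove amenability, and show that the new coefficients are optimal. The finite form of our theorem improves Harris's bound for $k$-SAT with boundedly many occurrences per variable. A matching construction determines that threshold, for large $k$, as an explicit quantity plus $O(1/k)$, rounded down.

## 1. Introduction

Let $A$ be an alphabet of size $q\ge2$ and let $G$ be a countable group. A *pattern* $f$ is a map from a finite subset of $G$ to $A$, and $|f|$ is the size of that subset. For a family $\mathcal F$ of nonempty patterns, $X_{\mathcal F}\subseteq A^G$ is the set of configurations containing no left translate of a member of $\mathcal F$. Its *growth* is
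$$\alpha(X_{\mathcal F})=\inf_S\big|\{x|_S:x\in X_{\mathcal F}\}\big|^{1/|S|},$$
where $S$ ranges over nonempty finite subsets of $G$. For amenable $G$, the entropy is $h=\log\alpha$.

### Previous results

The main theorem of Rosenfeld [R] states that if $G$ is amenable and
$$q\ \ge\ \beta+\sum_{f\in\mathcal F}\frac{|f|}{\beta^{|f|-1}},\tag{1}$$
then $\alpha(X_{\mathcal F})\ge\beta$. For other groups he obtains nonemptiness. Earlier conditions, based on the Lovász Local Lemma, are due to Aubrun, Barbieri and Thomassé [ABT] and to Bernshteyn [B]. Bernshteyn bounds the growth over every countably infinite group, assuming $\beta\prod_f(1-\beta^{-|f|})^{-|f|}<q$, which implies (1).

Stronger results are known for binary patterns of one size. Let $\operatorname{occ}(k)$, usually written $f(k)$, be the largest $L$ such that every CNF formula with exactly $k$ distinct variables per clause, and each variable in at most $L$ clauses, is satisfiable [KST]. Gebauer, Szabó and Tardos [GST] proved
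$$\operatorname{occ}(k)=\big(2/e+O(k^{-1/2})\big)\,2^k/k,$$
gaining a factor 2 over (1). Harris [H] went beyond the lopsided Local Lemma and proved
$$\operatorname{occ}(k)\ge\Big\lfloor \frac{2^{k+1}(1-1/k)^k}{k-1}-\frac2k\Big\rfloor .$$
Exact values were known only for $k\le4$; see [ZPS].

### New results

Write $[k]_\beta=1+\beta+\dots+\beta^{k-1}$. For $\beta>1$ define
$$c_\beta(k)=\begin{cases}1/[k]_\beta&\text{if }\beta\ge2,\text{ or if }q=2\text{ and }\beta\ge1.69,\\[2pt] 1/(2\beta^{k-1}-1)&\text{otherwise.}\end{cases}$$
A probability measure on configurations is *$\beta$-spread* if, for every pattern $\sigma$, the configurations extending $\sigma$ have measure at most $\beta^{-|\sigma|}$.

**Theorem 1.** *Let $G$ be any countable group and let $\beta>1$. If*
$$q\ \ge\ \beta+\sum_{f\in\mathcal F}|f|\,c_\beta(|f|),\tag{2}$$
*then $X_{\mathcal F}$ carries a $\beta$-spread measure. In particular $\alpha(X_{\mathcal F})\ge\beta$, and $h(X_{\mathcal F})\ge\log\beta$ if $G$ is amenable.*

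We have $c_\beta(1)=1$ and $c_\beta(k)<\beta^{1-k}$ for all $k\ge2$. So (2) improves (1) for every alphabet and every $\beta>1$. For example, consider binary patterns of size 12. Condition (1) allows 10 of them, Harris's bound allows 21, and (2) allows 24, with $\beta=1.81$.

Theorem 1 follows from a finite statement.

**Theorem 2.** *Let $H$ be a set of nonempty patterns on a finite set $V$, and let $\beta>1$. Suppose that for each $v\in V$,*
$$q\ge\beta+\sum_{f\in H:\ v\in\operatorname{supp}f}c_\beta(|f|).$$
*Then the elements of $A^V$ extending no member of $H$ carry a $\beta$-spread measure.*

The coefficients $1/[k]_\beta$ are optimal, even for nonemptiness over amenable groups.

**Theorem 3.** *Let $k_1,\dots,k_m\ge2$ satisfy $\sum k_i\le q$. There are a free group and a family $\mathcal F$ of $m$ patterns of these sizes such that, for every $\beta\ge2$, the subshift $X_{\mathcal F}$ carries a $\beta$-spread measure if and only if (2) holds.*

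*Moreover, fix any one $k\ge2$ and multiply $c_\beta(k)$ by any constant less than 1. Then (2), with $\beta\ge2$, no longer implies nonemptiness for all alphabets and amenable groups.*

Theorem 2 is also sharp on two letters. Put
$$g_k(\beta)=(2-\beta)[k]_\beta,\qquad \Lambda_k=\max_{1\le\beta\le2}g_k(\beta).$$

**Theorem 4.** *For $k\ge8$ we have $\operatorname{occ}(k)\ge\lfloor\Lambda_k\rfloor$. There is an absolute constant $C$ such that, for all large $k$,*
$$\lfloor\Lambda_k\rfloor\le\operatorname{occ}(k)<\Lambda_k+C/k .$$
*The new lower bounds in the following table also hold.*

| $k$ | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|
| previous lower bound [T, H] | 5 | 8 | 14 | 24 | 44 |
| **new lower bound** | **6** | **10** | **17** | **29** | **51** |
| upper bound [HS] | 7 | 11 | 17 | 29 | 51 |

The last row is quoted from the computer search of Hoory and Szeider. With it we obtain $\operatorname{occ}(7)=17$, $\operatorname{occ}(8)=29$ and $\operatorname{occ}(9)=51$.

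Our optimality claims concern the hypothesis and the spread constant, not the numerical value of the entropy. We leave open whether the coefficient $1/[k]_\beta$ works for all $q$ and all $\beta>1$.

## 2. Proof of Theorems 1 and 2

We use an induction on weighted counts, in the spirit of [R, WW]. As in [GST, H], letters that occur in more forbidden patterns receive more weight. The new step is to compare a site with a version of itself that carries either one specified letter or a blank.

### 2.1 Setup

A *literal* is a pair $(v,a)\in V\times A$, located at the *site* $v$. We view a pattern as a set of literals at distinct sites, and call its other sites *blank*. We write $x+s$ and $x-s$ for adding and removing a literal.

Put $z=1/\beta$. For a parameter $0<t\le z$ and a literal $s$, define
$$U_s=\sum_{f\in H,\ f\ni s}\frac1{\beta^{|f|-1}-t},\qquad p_s=1+tU_s,\qquad d_s=1-(1-t)U_s .$$
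Sums over $s'\ne s$ will run over the other literals at the site of $s$.

**Proposition 5.** *Suppose that $\sum_{s\text{ at }v}d_s\ge\beta$ for every site $v$, and that one of the following holds.*

* **(A)** $t=\min(z,1/2)$.
* **(B)** *$t=z\in(1/2,2/3]$, and every literal $r$ lying in at least two members of $H$ satisfies*
$$\sum_{r'\ne r}p_{r'}\le\rho\,p_r,\qquad\text{where }\rho=\frac{(1-z)^2}{z(2z-1)}=\frac{(\beta-1)^2}{2-\beta}.$$

*Then the conclusion of Theorem 2 holds.*

This implies Theorem 2. Indeed, $(1-t)/(\beta^{k-1}-t)$ equals $1/[k]_\beta$ when $t=z$, and equals $1/(2\beta^{k-1}-1)$ when $t=1/2$. So (A) covers everything except $q=2$ with $1.69\le\beta<2$. There we take $t=z$. The hypothesis gives $(1-z)U_s\le2-\beta$, so $1\le p_s\le1/(\beta-1)$. Then (B) holds because $(\beta-1)^3\ge2-\beta$.

We now prove the proposition. Since $t\le z$, its hypothesis gives
$$\sum_{s'\ne s}d_{s'}\ \ge\ \beta-1+(1-t)U_s\ \ge\ (\beta-1)p_s.\tag{3}$$

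**Guards.** Put $\gamma=0$ in case (A) and $\gamma=2z-1$ in case (B). Let $E$ be a random set containing each literal independently with probability $\gamma$. For $K\subseteq H$, a *guarded set with centre $r$* is a set $(f\cup g)-r$, where $f,g\in K$ are distinct, $f\cap g=\{r\}$ and $r\in E$.

Let $W_K(x)$ be the indicator that the pattern $x$ contains no member of $K$ and no guarded set. It is nonincreasing in $x$, $K$ and $E$, and $W_K(\emptyset)=1$. In case (A) there are no guarded sets.

**Weightings.** A *weighting* $\omega$ gives nonnegative weights to the literals and to the blank at each site. Each site must be of one of two types.

* *Full:* each literal $s$ has weight $p_s$, and the blank has weight 0.
* *Light:* exactly one literal has positive weight, and this is a fraction $z$ or $t$ of the total weight at the site.

When $x$ ranges over the patterns on some set of sites, $\omega(x)$ denotes the product of the weights over those sites, blanks included. Put
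$$Z(\omega,K)=\sum_x\omega(x)\,\mathbb E W_K(x).$$
For a fixed pattern $\sigma$, put $\omega(\sigma)=\prod_{r\in\sigma}\omega(r)$. Let $\sigma_z$ be the random subset keeping each literal of $\sigma$ independently with probability $z$, independently of $E$.

We prove the following two statements for all $K\subseteq H$, by induction on $n$.

**S($n$).** If $\omega$ has at most $n$ full sites, then $Z(\omega,K)>0$, and every pattern $\sigma$ satisfies
$$\omega(\sigma)\sum_y\omega(y)\,\mathbb E W_K(y\cup\sigma_z)\le z^{|\sigma|}Z(\omega,K).\tag{4}$$
Here $y$ ranges over the patterns on the sites outside $\sigma$.

**B($n$).** Let $s$ be a literal at $v$, and let $\omega$ be a weighting of $V\setminus\{v\}$ with at most $n$ full sites. Write $\langle\phi\rangle=\sum_x\omega(x)\mathbb E\phi(x)$, summing over patterns on $V\setminus\{v\}$. Then
$$p_s\langle W_K(x+s)\rangle\ge d_s\langle W_K(x)\rangle .$$

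By monotonicity, (4) implies
$$\sum_{x\supseteq\sigma}\omega(x)\,\mathbb EW_K(x)\le z^{|\sigma|}Z(\omega,K).\tag{5}$$
With all sites full and $K=H$, this shows that the measure proportional to $\omega(x)\mathbb EW_H(x)$ is $\beta$-spread. So the induction proves the proposition. It starts from B($-1$), which is vacuous.

### 2.2 B($n-1$) implies S($n$)

To *reduce* a site to a literal $s$ of positive weight, keep the weight of $s$, give the blank weight $(\beta-1)\omega(s)$, and give the other literals weight 0. The site becomes light, with fraction $z$.

Reduction does not increase $Z$. At a light site it can only lower the weight of the blank. At a full site, B($n-1$) and (3) give
$$\sum_{s'\ne s}p_{s'}\langle W_K(x+s')\rangle\ge(\beta-1)p_s\langle W_K(x)\rangle,$$
which is the required comparison.

After reducing all full sites, the empty pattern has positive weight. Hence $Z>0$.

If $\omega(\sigma)=0$, then (4) is trivial. Otherwise, reduce each site of $\sigma$ to its literal in $\sigma$. The new value of $Z$ is $z^{-|\sigma|}$ times the left side of (4), so (4) follows.

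### 2.3 S($n$) implies B($n$)

For patterns $x$ on $V\setminus\{v\}$, put
$$\psi_K(x)=tW_K(x+s)+(1-t)W_K(x),\qquad \Delta(x)=W_K(x)-W_K(x+s).$$
Extend $\omega$ by making $v$ light, with weight $t$ on $s$ and $1-t$ on the blank. By S($n$), inequalities (4) and (5) then hold on $V\setminus\{v\}$ with $\psi$ in place of $W$.

For each $f\in K$ containing $s$, we will find a function $h_f\ge0$ such that

1. $\langle h_f\rangle\le z^{|f|-1}\langle\psi_{K-f}\rangle$;
2. $\psi_{K-f}-\psi_K\le t\,h_f$;
3. $\Delta\le\sum_f h_f$.

Properties 1 and 2 give $\langle h_f\rangle\le\langle\psi_K\rangle/(\beta^{|f|-1}-t)$. Property 3 then gives $\langle\Delta\rangle\le U_s\langle\psi_K\rangle$, which rearranges to B($n$).

Call $f\in K$ with $s\in f$ a *direct blocker* of $x$ if $f-s\subseteq x$.

**Case (A).** Let $h_f(x)=\psi_{K-f}(x)$ if $f$ is a direct blocker of $x$, and let $h_f(x)=0$ otherwise.

Property 1 is (5). The left side of property 2 vanishes unless $W_K(x)=1$ and $f$ is the only direct blocker. In that case it equals $t$, and $h_f=1$.

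For property 3, suppose $\Delta(x)=1$ and let $N\ge1$ be the number of direct blockers. Then $\sum h_f$ equals 1 if $N=1$, and equals $N(1-t)\ge1$ if $N\ge2$.

**Case (B).** The last inequality now fails for $N=2$, and the guards compensate for this. From here on, average all functions over whether $s\in E$. They become functions of $x$ and $E-s$.

Call $x$ *clean* if it contains no member of $K$ and no guarded set with centre other than $s$. For $f\ni s$, cleanness is the same for $K$ and for $K-f$, because every such set built from $f$ contains $s$. If $x$ is not clean, all our functions vanish and we put $h_f(x)=0$.

Let $x$ be clean. Call $f\in K$ with $s\in f$ an *indirect blocker* if $x+s$ contains a guarded set $(f\cup g)-r$ with $r\ne s$. In that case $s\notin g$ and $g-r\subseteq x$, so $r\notin x$. Thus $f$ is not a direct blocker, and $r$ is the only literal of $f-s$ missing from $x$.

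Let $\mathcal B$ be the set of blockers of both kinds. Let $e_K=1-\gamma$ if two direct blockers in $K$ meet only in $s$, and let $e_K=1$ otherwise. Since the patterns $g$ above do not contain $s$, deleting one blocker does not affect the others. Therefore
$$\Delta=e_K\mathbf 1_{\mathcal B\ne\emptyset},\qquad \psi_K=e_K(1-z\mathbf 1_{\mathcal B\neq\emptyset}),\qquad \psi_{K-f}=e_{K-f}(1-z\mathbf 1_{\mathcal B\not\subseteq\{f\}}).$$
Define $h_f=\ell_f\,\psi_{K-f}$, where
$$\ell_f=\begin{cases}0&\text{if }f\notin\mathcal B,\\ z/(1-z)&\text{if $f$ is an indirect blocker},\\ 1+z&\text{if }\mathcal B=\{f,f'\}\text{ consists of two direct blockers with }f\cap f'\ne\{s\},\\ 1&\text{otherwise.}\end{cases}$$

*Property 2.* If $f\notin\mathcal B$, then $\psi_K=\psi_{K-f}$. If $f\in\mathcal B$, then $\psi_K\ge(1-z)\psi_{K-f}$ because $\gamma\le z$, and also $\ell_f\ge1$.

*Property 3.* If $|\mathcal B|=1$, then $\sum h_f\ge1$. If $|\mathcal B|\ge3$, then $\sum h_f\ge3(1-z)e_K\ge e_K$. If $|\mathcal B|=2$, both blockers have $\psi_{K-f}=1-z$, and there are three possibilities.

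* At least one is indirect. Then $\sum h_f\ge(1-z)+z=1$.
* Both are direct and share a second literal. Then $\sum h_f=2(1-z^2)\ge1$.
* Both are direct and meet only in $s$. Then $\sum h_f=2(1-z)=1-\gamma=e_K$.

*Property 1.* Write $\sigma=f-s$ and $\psi=\psi_{K-f}$. Since $\psi$ is nonincreasing in $E$, we have $\mathbb E[\mathbf 1_{r\in E}\psi]\le\gamma\,\mathbb E\psi$ for each $r\in\sigma$.

Suppose first that some $r\in\sigma$ has weight 0. A pattern $x$ of positive weight then has $h_f(x)\ne0$ only if $f$ is indirect, $r\in E$ and $\sigma-r\subseteq x$. By (5) and $\gamma\le1-z$,
$$\langle h_f\rangle\le\frac{z\gamma}{1-z}\,z^{|\sigma|-1}\langle\psi\rangle\le z^{|\sigma|}\langle\psi\rangle .$$

Now suppose $\omega(\sigma)>0$. By (4), it suffices to prove, for each pattern $y$ on the sites outside $f$, that
$$\sum_\tau\omega(\tau)\,\mathbb E h_f(y\cup\tau)\le\omega(\sigma)\,\mathbb E\psi(y\cup\sigma_z).\tag{6}$$
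Here $\tau$ ranges over the patterns on the sites of $\sigma$. There are two cases.

*First case: some $r\in\sigma$ and $g\in K-f$ satisfy $r\in g$ and $g-r\subseteq y$.* No clean extension of $y$ contains $r$. So a nonzero term in (6) requires that $f$ be indirect, $r\in E$, $r\notin\tau$ and $\sigma-r\subseteq\tau$.

At the site of $r$, the blank and the other literals have total weight at most $\rho\,\omega(r)$. For a full site this is (B), and for a light site it follows from $\beta-1\le\rho$. By monotonicity, the left side of (6) is at most
$$\rho\,\omega(\sigma)\frac{z\gamma}{1-z}\,\mathbb E\psi(y\cup(\sigma-r))=(1-z)\,\omega(\sigma)\,\mathbb E\psi(y\cup(\sigma-r)).$$
This is at most the right side, since $\sigma_z\subseteq\sigma-r$ with probability $1-z$.

*Second case: there are no such $r$ and $g$.* Then $f$ is never an indirect blocker of $y\cup\tau$. Indeed, if it were, the set $g-r$ would avoid both the literals of $f$ and the site of $r$, and so would lie in $y$. Hence only $x=y\cup\sigma$ contributes to (6).

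Fix $E-s$, and assume $x$ is clean. If $\ell_f=1$, monotonicity gives $h_f(x)\le\psi(y\cup\sigma_z)$.

Otherwise $\mathcal B=\{f,f'\}$, the two blockers share a literal $r\neq s$, and $h_f(x)=1-z^2$. Any blocker of $x-r$ is a blocker of $x$ of the same kind. So $x-r$ has no blockers, and $\psi(x-r)=1$. The average of $\psi(y\cup\sigma_z)$ over $\sigma_z$ is therefore at least $z(1-z)+(1-z)=1-z^2$.

This proves (6), Proposition 5 and Theorem 2. ∎

### 2.4 Proof of Theorem 1

For finite $V\subseteq G$, let $H$ consist of the translates of members of $\mathcal F$ supported in $V$. Each site lies in at most $|f|$ translates of $f$, so Theorem 2 applies. Extend the resulting measure to $A^G$ by placing a fixed letter outside $V$.

Take a weak limit point as $V$ increases to $G$. Cylinders are clopen, so the limit is $\beta$-spread and vanishes on each of the countably many forbidden cylinders. It is therefore carried by $X_{\mathcal F}$. Finally, at least $\beta^{|S|}$ cylinders with support $S$ are needed to cover a set of measure 1. ∎

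## 3. Proof of Theorem 3

Choose words $r_1,\dots,r_m$ over $A$, of lengths $k_1,\dots,k_m$, with no letter used twice overall. Let $G=\langle A\mid r_1,\dots,r_m\rangle$. Each relator eliminates one generator, so $G$ is free.

Call a word over $A$ *reduced* if it contains no cyclic rotation of any $r_i$. Distinct reduced words represent distinct elements of $G$. To see this, add a new letter $a'$ and a relator $aa'$ for each unused letter $a$. The rewriting system that deletes rotations of relators presents $G$ as a monoid. It is confluent, because every overlap has the form $uvu$ with $uv$ and $vu$ rotations, and either deletion leaves $u$.

If the proper prefixes of a word $w$ are reduced, define a pattern $p_w$ of size $|w|$ by setting $p_w(u)=a$ whenever $ua$ is a prefix of $w$. Let $\mathcal F=\{p_{r_1},\dots,p_{r_m}\}$.

Given $x\in X_{\mathcal F}$, follow the walk $g_0=1$, $g_{n+1}=g_n\,x(g_n)$. The word it reads is reduced, since reading a rotation of $r_i$ would exhibit a translate of $p_{r_i}$. Hence $X_{\mathcal F}$ is covered by the cylinders $p_w$, where $w$ ranges over the reduced words of length $n$. Let $N_n$ be their number.

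Fix $0<z<1$. Let $R$ be the sum of $z^{|w|}$ over reduced words of length at most $n$. Let $R_i$ be the part coming from words that end in a letter of $r_i$.

Such a word ends in a maximal run along the cyclic word $r_i$, of length between 1 and $k_i-1$. The preceding word does not end in the cyclic predecessor of the run's first letter. Summing over that first letter gives
$$R_i\le(k_iR-R_i)(z+\dots+z^{k_i-1}),\qquad\text{so}\qquad R_i\le k_i\frac{z-z^{k_i}}{1-z^{k_i}}R.$$
Words ending in a given unused letter contribute at most $zR$. Therefore
$$R\le1+D(z)R,\qquad\text{where } D(z)=z\Big(q-\sum_i\frac{k_i}{[k_i]_{1/z}}\Big).$$

Suppose (2) fails at some $\beta\ge2$. Then $D(z)<1$ for some $z>1/\beta$, so $R$ is bounded independently of $n$. Thus $N_n\beta^{-n}\to0$ exponentially, and no $\beta$-spread measure exists. Together with Theorem 1, this proves the first assertion.

Now also forbid the $N_n$ patterns $p_w$; the device of forbidding a cheap cover appears in [B]. The subshift becomes empty, while the right side of (2) grows by only $nN_n/[n]_\beta\to0$.

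Apply this with $m=1$, $k_1=k$ and $q\ge\max(k,3)$. The equation $q=\beta+k/[k]_\beta$ has its largest root in $(2,q)$. Just above that root, (2) fails but its version with the smaller coefficient holds strictly. For large $n$, that version still holds for the enlarged family, whose subshift is empty.

Finally, free groups are residually finite, so some finite quotient $Q$ of $G$ is injective on each of the finitely many supports. The image patterns define an empty subshift over the amenable group $Q\times\mathbb Z$, since a configuration avoiding them would pull back to $G$. ∎

## 4. Proof of Theorem 4

### 4.1 Lower bounds

A clause forbids one binary pattern. So Theorem 2 gives $\operatorname{occ}(k)\ge\lfloor g_k(\beta)\rfloor$ for $1.69\le\beta<2$.

The polynomial $g_k=2+\beta+\dots+\beta^{k-1}-\beta^k$ is unimodal on $(0,\infty)$, by Descartes' rule of signs. We have $g_8(1.69)<29.45<g_8(1.7)$, and $[k]_{1.7}/[k]_{1.69}$ increases with $k$. So for $k\ge8$ the maximum lies above $1.69$, and $\operatorname{occ}(k)\ge\lfloor\Lambda_k\rfloor$.

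The table entries for $6\le k\le9$ follow from
$$g_6(1.69)>10.01,\quad g_7(1.7)>17.1,\quad g_8(1.7)>29.4,\quad g_9(1.74)>51.01.$$

For $k=5$ with six occurrences, apply Proposition 5(B) with $\beta=1.65$, where $g_5(\beta)>6.04$. A literal in $i$ patterns has weight $1+i/(\beta^5-1)$. If $i\ge2$, the opposite literal lies in at most four patterns. Their weight ratio is then at most $(\beta^5+3)/(\beta^5+1)<1.16$, whereas $\rho>1.2$.

### 4.2 A splitting game

For the upper bound we use the calculus of clause deficits of [HS], run from the root downwards as in [GST]. The new ingredient is an exact potential.

Let $k$ be large and let $L=\lceil\Lambda_k+C/k\rceil$, with $C$ chosen in §4.4. Then $L=(2/e+o(1))2^k/k$. Suppose, for a contradiction, that $\operatorname{occ}(k)\ge L$. All implied constants below are absolute.

A *position* $T$ is a multiset of at most $L$ integers in $[1,k]$, called *items*. Its *mass* is $\sum_{d\in T}2^d$. Call $T$ *winning* if some unsatisfiable CNF formula has the following properties:

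* all clauses have size at most $k$, and each variable lies in at most $L$ clauses;
* the clauses of size less than $k$ can be assigned distinct items of $T$, a clause of size $k-d$ receiving an item $d$.

Otherwise $T$ is *losing*. By assumption, the empty position is losing.

A losing position has mass less than $2^k$. Otherwise some of its items have total mass exactly $2^k$. These give a full binary decision tree with leaf depths $k-d$, and its branches form the required formula.

For losing $T$, form $T^+$ by adding 1 to every item and then appending 1's until there are $L$ items. *Every partition $T^+=P\uplus Q$ has a losing part.* Otherwise, take formulas for $P$ and $Q$ on disjoint variables. Add a new variable positively to the short clauses of the first, and negatively to the short clauses of the second. Their union shows that $T$ is winning.

Define the potential $\Phi_\beta(T)=\sum_{d\in T}[d]_\beta$. For $1\le\beta\le2$ it is at most the mass, and
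$$\Phi_\beta(T^+)=\beta\,\Phi_\beta(T)+L.\tag{7}$$

We construct losing positions $T_0=\emptyset,T_1,T_2,\dots$, where $T_u$ is a losing part of a chosen partition of $T_{u-1}^+$. We first show that suitably regular partitions leave enough small items to balance the potential precisely.

### 4.3 Regular steps

Put $r=\lceil k^{1/4}\rceil$ and $j=k-r$. Items at most $j$ are *young*, and the others are *old*. Let $Y_u$ be the young mass of $T_u$. Let $b_u=L-|T_u|$ be the number of 1's in $T_u^+$.

To *deal the old items with parameter $\theta$*, list them in decreasing order. Give the first to $P$ and the second to $Q$, if they exist. Distribute the rest so that $P$ receives $\lfloor\theta i\rfloor$ of the next $i$, for every $i$. The *old shares* of $P$ and $Q$ are $\theta$ and $1-\theta$.

The step from $T_{u-1}$ to $T_u$ is *regular* if there are $\lambda_u,\sigma_u\in(0,1]$ such that:

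* **(R1)** $T_u$ receives a fraction $\lambda_u$ of the items of each young value, up to errors of total mass at most $k2^j$;
* **(R2)** the old items are dealt, $T_u$ has old share $\sigma_u$, and $|\sigma_u-\lambda_u|\le k^{-1/2}$;
* **(R3)** $Y_u\ge2^k/20$ if $u\ge k$;
* **(R4)** $\max(b_{u-1},b_u)\ge L/100$.

In the first $3k$ steps, deal with parameter $1/2$ and halve the items of each young value, rounding arbitrarily. Then $\lambda_u=1/2$ and $b_u=L/2+O(k)$. For $k\le u\le3k$, each $d\le j$ occurs $(L/2+O(k))2^{-d}+O(1)$ times in $T_u$. Hence $Y_u=(1/e+o(1))2^k$, and these steps are regular.

With $\beta_*=2-4/k$, summing the geometric series gives
$$\Phi_{\beta_*}(T_{3k})\ge\Big(\frac{1-e^{-2}}{2e}-o(1)\Big)2^k>[k]_{\beta_*},\tag{8}$$
since $[k]_{\beta_*}=(e^{-2}+o(1))2^k$.

**Lemma 6.** *Suppose $n\ge3k$ and the first $n$ steps are regular. Then:*

*(i) two of the values $1,2,3,4$ each occur $\Omega(L)$ times in $T_n^+$;*

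*(ii) the old items of $T_n^+$, apart from one largest item, have total mass $O(rL)$.*

*Proof.* Put $R_u=\prod_{i\le u}2\lambda_i$, so that $R_u=1$ for $u\le3k$. For $u>k$, conditions (R1) and (R3) give
$$Y_u\le2\lambda_u(Y_{u-1}+L)+k2^j,\qquad\text{hence}\qquad Y_u\le2\lambda_uY_{u-1}\big(1+O(1/k)\big).$$
Since $2^k/20\le Y_u<2^k$, it follows that $R_v/R_u=\Omega(1)$ whenever $u\le v\le\min(u+k,n)$.

The items of value $d\le j$ in $T_v$ descend from the 1's of $T_{v-d}^+$. By (R1) and the bound just proved, their mass is
$$\big(b_{v-d}+O(k^22^j)\big)R_v/R_{v-d},\tag{9}$$
where $k^22^j=o(L)$.

Suppose $3k<v\le n$ and $0\le v-u\le k/2$. Sum (9) over those $d$ with $u-k/4\le v-d<u$ and $b_{v-d}\ge L/100$. By (R4) there are $\Omega(k)$ such terms, so
$$2^k>Y_v\ge\Omega(kL)\,R_v/R_u.$$
Thus $R_v/R_u=O(1)$. Consequently $R_v/R_u=\Theta(1)$ whenever $u\le v\le\min(u+k,n)$. Now (9) and (R4) give (i), and (9) shows that each young value carries mass $O(L)$.

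By (R2), any product of $i\le r$ consecutive old shares is $O(2^{-i})$. Put
$$X_d(u)=\max\big(0,\ \#\{\text{items}\ge d\text{ in }T_u\}-2\big).$$
The dealing rule gives $X_d(u)\le\sigma_uX_{d-1}(u-1)$ for $d>j$. Hence also
$$X_j(u)\le\sigma_uX_j(u-1)+O(L2^{-j}).$$
Iterating this $r$ times and using $X_j\le2^r$ gives $X_j(u)=O(L2^{-j})$ for $r\le u\le n$. Therefore $X_d(n-1)=O(L2^{-d})$ for $j\le d\le k$.

It follows that the old items of $T_{n-1}^+$, apart from the two largest, have mass $O(rL)$. The position $T_n$ receives at most one of those two, and its items of value $j$ have mass $O(L)$. This proves (ii). ∎

### 4.4 Making progress

For $n\ge3k$, let $\beta_n$ be the largest $\beta\in[\beta_*,2]$ with $\Phi_\beta(T_n)\ge[k]_\beta$. It exists for $n=3k$ by (8). It is less than 2, because $T_n$ is nonempty and has mass less than $2^k$.

We will make a regular step with $\beta_{n+1}>\beta_n$. There are only finitely many positions, so repeating this gives a contradiction.

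Write $\beta=\beta_n$, $\Phi=\Phi_\beta$ and $w=[k]_\beta$. Put $\delta=L-g_k(\beta)\ge C/k$. By (7),
$$\Phi(T_n^+)\ge2w+\delta.\tag{10}$$
Note that $\beta^{k-1}\ge2^k/15$ for large $k$. Let $a$ be the largest old item of $T_n^+$. If there is none, put $a=0$ and $[0]_\beta=0$.

**Case $a=k$.** Let $P=\{k\}$ and let $Q$ be the rest, which amounts to dealing with parameter 0. Since $P$ is winning, $T_{n+1}=Q$, and $\Phi(Q)>w$ by (10). Conditions (R1) and (R2) hold with both shares equal to 1. By Lemma 6(ii), this case cannot occur twice in a row.

**Case $a<k$.** Let $y\le3\cdot2^k$ be the potential of the young items of $T_n^+$, and put $\theta=(w-[a]_\beta)/y$. Then $\theta y\ge\beta^{k-1}$. By (10) and Lemma 6(ii), we also have $(1-\theta)y\ge w-o(2^k)$. So $\theta$ and $1-\theta$ are both at least $1/45$.

Deal the old items with parameter $\theta$. Choose $\theta'$ so that $\theta'y$ plus the potential of the old items of $P$ equals $w$. By Lemma 6(ii), $\theta'=\theta+O(k^{-3/4})$. Give $P$ a fraction $\theta'$ of the items of each young value, rounded down, and give $Q$ the rest. Then
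$$w-2^{j+1}\le\Phi(P)\le w.$$

Let $d<d'\le4$ be the values supplied by Lemma 6(i). Both parts have $\Omega(L)$ items of each. Move items $d$ from $Q$ to $P$ until $\Phi(P)$ first exceeds $w$. This takes $O(2^j)=o(L)$ moves, and the excess is at most 15.

We now make the excess smaller than $\delta$. If $\beta\ge2-1/k$, then $g_k(\beta)\le(e^{-1/2}+o(1))2^k/k$, so $\delta>15$ already. Otherwise $1/k\le2-\beta\le4/k$, and the number
$$\eta=(2^{d'}-1)[d]_\beta-(2^d-1)[d']_\beta$$
is positive and $\Theta(1/k)$. This holds because $[d']_\beta/[d]_\beta$ has positive derivative at $\beta=2$. Fix the absolute constant $C$ so that always $\eta<C/k$.

Trading $2^{d'}-1$ items $d$ of $P$ for $2^d-1$ items $d'$ of $Q$ lowers $\Phi(P)$ by $\eta$. After $O(k)$ trades, the excess lies in $(0,\eta]$.

Thus $w<\Phi(P)<w+\delta$, and (10) gives $\Phi(Q)>w$. Let $T_{n+1}$ be a losing part. Conditions (R1) and (R2) hold by construction. All but $O(2^r)$ of the $L$ items are young, so each part has at least $L/100$ items. Hence $b_{n+1}\ge L/100$.

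**Conclusion.** Condition (R4) holds because the first case never occurs twice in a row. In both cases, $T_{n+1}$ has potential greater than $w$ and all its items are at most $k-1$. By Lemma 6(ii),
$$Y_{n+1}\ge[k]_\beta-[k-1]_\beta-O(rL)\ge2^k/20,$$
which is (R3). So the step is regular.

Finally, $\Phi_\beta(T_{n+1})>[k]_\beta$ and $\beta<2$ imply $\beta_{n+1}>\beta_n$. This gives the contradiction. Therefore $\operatorname{occ}(k)\le L-1<\Lambda_k+C/k$. ∎
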